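\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Bd}{\operatorname{Bd}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathbb Z}

\title{\normalsize\bf A SHARP REPRESENTATION THEOREM FOR DEHN TWISTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Zuddas proved that a homologically non-trivial Dehn twist of a bounded surface $F$ becomes the lifting of a half-twist once a given simple branched covering $F\to B^2$ has been stabilized enough times. We show that in degree at least three no stabilization is needed, apart from one explicit exception which needs exactly one. We then allow arbitrary branched coverings. If the boundary of $F$ is connected, two stabilizations suffice for all these twists at once, and two is optimal. If it is disconnected, the worst case grows linearly with the degree. We also find the least degree of a covering which represents a prescribed family of twists.

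\medskip\noindent
{\sl Keywords}\/: Dehn twist, half-twist, liftable braid, branched covering, stabilization, Lefschetz fibration.

\medskip\noindent
{\sl AMS Classification}\/: 57M12, 57K20.
\end{abstract}

\section*{Introduction and main results}

Let $p:F\to B^2$ be a branched covering of degree $d$, where $F$ is a compact connected oriented surface of genus $g$ with $b\geq1$ boundary components. A \emph{curve} is a simple closed curve in $\Int F$ which does not bound a disc. We say that $p$ \emph{represents} the curve $\gamma$ if the Dehn twist $t_\gamma$ is the lifting of a half-twist. We denote by $s(p,\gamma)$ the least number of stabilizations after which $p$ represents $\gamma$.

For simple $p$, the Representation Theorem of Zuddas \cite{Z} says that $s(p,\gamma)$ is finite exactly when $[\gamma]\neq0$ in $H_1(F)$. His bound is three times the number of regions of $B^2-p(\gamma)$, so it grows with the complexity of $\gamma$. He asks which curves a given covering represents, and what the least degree is of a covering which represents a given family of curves.

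We compute $s(p,\gamma)$ for all simple coverings, and we extend the theorem to arbitrary ones, with bounds independent of $\gamma$. The \emph{degree} of a boundary component $K$ is the degree of $p_{|K}$. We say that $\gamma$ \emph{isolates} $K$ if $\gamma\cup K$ is the boundary of a subsurface of positive genus. An involution \emph{reverses} $\gamma$ if, up to isotopy, it sends $\gamma$ to itself with the opposite orientation.

\begin{theorem}[Sharp Representation Theorem]\label{main}
Let $p:F\to B^2$ be any branched covering of degree $d$, and let $\gamma$ be a curve with $[\gamma]\neq0$ in $H_1(F)$.
\begin{enumerate}
\item[\rm(a)] If $p$ is simple and $d\geq3$, then $s(p,\gamma)=0$, unless $\gamma$ isolates a boundary component of degree one. In that case $s(p,\gamma)=1$.
\item[\rm(b)] If $d=2$, then $s(p,\gamma)=0$ if the covering involution reverses $\gamma$, $s(p,\gamma)=2$ if $\gamma$ isolates two boundary components, and $s(p,\gamma)=1$ otherwise.
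\item[\rm(c)] After $b+1$ suitable stabilizations, $p$ represents all the non-separating curves. In particular, if $\Bd F$ is connected then $s(p,\gamma)\leq2$, with equality whenever $p$ has no simple branching point.
\item[\rm(d)] In all cases $s(p,\gamma)\leq d+4g+2b-1$. For every $F$ with $b\geq2$ and every even $d\geq2b$, there are $p$ and $\gamma$ as above with $s(p,\gamma)\geq d/2$.
\end{enumerate}
\end{theorem}

So two stabilizations suffice if $p$ is simple or $\Bd F$ is connected. The number two is optimal under either assumption, and there is no uniform bound if both are dropped.

Parts (a) and (b) follow rather quickly from the classification of simple coverings \cite{MP} and from the theorem of Montesinos and Morton \cite{MM} that all mapping classes are liftings when $p$ is simple and $d\geq3$. Neither tool applies to other coverings, and most of our work goes into (c). One stabilization lets us cut a covering along an arc. A second one lets us turn the resulting boundary circles independently. We show that these operations realize the whole mapping class group $\M(F)$ when $\Bd F$ is connected. It then suffices to represent a single curve, which is done by a Euclidean algorithm.

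The first corollary answers the question on the least degree. For a non-empty family $\Gamma$ of homologically non-trivial curves, let $\delta(\Gamma)$ be the least degree of a branched covering which represents all of them. Let $c(\Gamma)$ be the number of boundary components isolated by some member of $\Gamma$.

\begin{corollary}\label{degree}
If the involution of some double covering $F\to B^2$ reverses every member of $\Gamma$, then $\delta(\Gamma)=2$. Otherwise $\delta(\Gamma)=\max\{3,\,b+c(\Gamma)\}$. The minimum is attained by a simple covering. For the family of all homologically non-trivial curves,
\[
\delta=\begin{cases}
b&\text{if } g=0,\ b\geq2,\\
2&\text{if } g=1,\ b=1,\\
3&\text{if } g\geq2,\ b=1,\\
2b&\text{if } g\geq1,\ b\geq2.
\end{cases}
\]
\end{corollary}

That degree three suffices for $b=1$ is classical, and goes back to Hilden \cite{H}. One may also minimize the number of branching points. A simple covering has at least $2g+1$ of them if $g\geq1$, but (c) gives a number independent of the genus.

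\begin{corollary}\label{four}
Let $b=1$ and $g\geq2$. After two stabilizations, the lifting homomorphism of any branched covering $F\to B^2$ is onto $\M(F)$. There is a covering of degree $2g+3$ with four branching points for which every non-separating Dehn twist is the lifting of a half-twist in the braid group $\mathcal B_4$. No covering with fewer branching points represents any curve.
\end{corollary}

Loi and Piergallini \cite{LP} for $b=1$, and Zuddas \cite{Z} in general, factored allowable Lefschetz fibrations through branched coverings of $B^2\times B^2$. We obtain the optimal degree.

\begin{corollary}\label{lefschetz}
Let $f:V\to B^2$ be a Lefschetz fibration with fiber $F$, given by a non-empty system $\Gamma$ of homologically non-trivial vanishing cycles. The least degree of a simple covering $q:V\to B^2\times B^2$, branched over a braided surface and such that $f$ is the first component of $q$, equals $\delta(\Gamma)$. In particular, it is at most $\max\{3,2b\}$.
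\end{corollary}

Section~\ref{prelim} collects the known results we use, and Section~\ref{cors} derives the corollaries. Section~\ref{moves} introduces our moves on coverings. Theorem~\ref{main} is proved in Section~\ref{proof}, and Section~\ref{final} discusses what is left open.

\section{Preliminaries}\label{prelim}

Surfaces are compact and oriented, and homeomorphisms of surfaces preserve the orientation. Elements of $\M(F)$, and liftings of braids, fix the boundary pointwise. The branching set of $p$ is denoted by $B_p$. A branching point is \emph{simple} if its monodromy is a transposition, and $p$ is \emph{simple} if all its branching points are. Auxiliary coverings may be disconnected.

\paragraph{Stabilizations.}
A stabilization of $p$ adds a \emph{trivial sheet}, numbered $d+1$, and a branching point with monodromy $(i\ \,d+1)$. The new surface is $F$ with a disc attached along a boundary arc, and we identify it with $F$. The degree of one boundary component $K$ grows by one, and we say that the stabilization is \emph{along} $K$.

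\paragraph{Half-twists and tubes.}
The following criterion is well known for simple coverings.

\begin{lemma}\label{criterion}
A branched covering $p$ represents $\gamma$ if and only if there is an arc $\alpha$, joining two simple branching points and otherwise missing $B_p$, such that $p^{-1}(\alpha)$ contains a closed curve isotopic to $\gamma$. In this case $[\gamma]\neq0$.
\end{lemma}

\begin{proof}
Let $\alpha$ be any arc between two branching points. The half-twist $t_\alpha$ is liftable exactly when the two ends, reached along $\alpha$, have the same monodromy $\tau$. If $\tau$ is a transposition, the lifting is the Dehn twist about the closed curve in $p^{-1}(\alpha)$. So we must show that $\tau$ is a transposition whenever the lifting $h$ is a Dehn twist.

Take a proper arc $\beta\subset B^2-B_p$ crossing $\alpha$ once. Number the liftings so that $\beta_i\cdot\alpha_j=\delta_{ij}$. The arc $t_\alpha(\beta)$ is homotopic to $\beta$ with a figure eight around the ends of $\alpha$ inserted. Hence the cycles $h(\beta_i)-\beta_i$ span the same subgroup of $H_1(F)$ as the cycles $\alpha_i-\alpha_{\tau(i)}$. Intersecting with the $\beta_j$ shows that its rank is $d$ minus the number of orbits of $\tau$, which is positive. If $h=t_\gamma$, this subgroup lies in $\Z[\gamma]$. Thus $\tau$ is a transposition and $[\gamma]\neq0$.
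\end{proof}

Let $q:E\to B^2$ be a branched covering and $\alpha\subset\Int B^2-B_q$ an arc. Cut $E$ along two liftings of $\alpha$ and reglue crosswise. This adds a \emph{tube} to $E$ and two simple branching points to $q$, and the new covering represents the belt curve of the tube. Conversely, by Lemma~\ref{criterion}, a covering which represents $\gamma$ arises in this way from a covering of $F^\gamma$, the surface obtained by cutting $F$ along $\gamma$ and capping off with two discs. A covering of degree one is a homeomorphism, so we get the following.

\begin{lemma}\label{obstruction}
If $p$ represents $\gamma$, every boundary component isolated by $\gamma$ has degree at least two.\qed
\end{lemma}

\paragraph{Simple coverings.}
We use three facts.
\begin{enumerate}
\item[(S1)] There is a simple covering $F\to B^2$ with prescribed boundary degrees $d_1,\dots,d_b\geq1$, provided that $\sum d_i\geq2$ or $F$ is a disc. Indeed, take simple coverings $B^2\to B^2$ of degrees $d_i$ with disjoint branching sets, and add $b-1+g$ tubes.
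\item[(S2)] Two $n$-tuples of transpositions which generate $\Sigma_d$ and have the same product are related by Hurwitz moves \cite[Section 1, proof of Theorem A]{MP}. Hence, if two simple coverings $p,p':F\to B^2$ agree on $\Bd F$, then $p'h=kp$ for some homeomorphisms $h$ of $F$ and $k$ of $B^2$ which fix the boundaries pointwise.
\item[(S3)] If $p$ is simple and $d\geq3$, every element of $\M(F)$ is the lifting of a braid \cite{MM}.
\end{enumerate}

\paragraph{Mapping class groups.}
Let $\Sigma$ be a connected bounded surface of genus $h\geq1$. The following facts can be found in \cite[Chapter 4]{FM}.
\begin{enumerate}
\item[(M1)] $\M(\Sigma)$ is generated by the non-separating twists together with the twists about all the boundary components except any chosen one. If $h\geq2$, the non-separating twists suffice.
\item[(M2)] Let $\Sigma$ be a regular neighborhood of a chain of curves $c_1,\dots,c_{2h}$. Then $\M(\Sigma)$ is generated by the twists about the $c_i$ and, if $h\geq2$, about a boundary curve of a neighborhood of $c_1\cup c_2\cup c_3$ (Humphries).
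\item[(M3)] Let $\Sigma''$ be obtained by capping a boundary component $K$ with a disc centered at $*$. Modulo $t_K$, the kernel of the surjection $\M(\Sigma)\to\M(\Sigma'')$ is the image of $\pi_1(\Sigma'',*)$ under point pushing. The push along a simple loop is $t_ct_{c'}^{-1}$, where $c$ and $c'$ are its two sides (Birman).
\end{enumerate}
The next lemma is a standard kind of consequence.

\begin{lemma}\label{handles}
Let $\Sigma'$ be obtained by attaching a band to $\Sigma$, and let $c\subset\Sigma'$ be a non-separating curve which runs once over the band.
\begin{enumerate}
\item[\rm(i)] Suppose that the band splits a boundary component in two, and let $K$ be either of these. Let $H<\M(\Sigma')$ be generated by $t_c$ and the non-separating twists of $\Sigma$. Then $H$ contains all the non-separating twists of $\Sigma'$. If $\Bd\Sigma$ is connected, then $H$ and $t_K$ generate $\M(\Sigma')$.
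\item[\rm(ii)] Suppose that $\Sigma$ has two boundary components and that the band joins them. Then $\M(\Sigma)$ and $t_c$ generate $\M(\Sigma')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Z$ be the central subgroup generated by $t_K$ and the twists about the components of $\Bd\Sigma$ which miss the band. By (M1), $HZ$ contains the image of $\M(\Sigma)$. Capping $K$ gives a surface $\Sigma''$ which is $\Sigma$ with a disc attached along an arc. So $HZ$ maps onto $\M(\Sigma'')$.

Moving $c$ across the cap gives a non-separating curve $c'\subset\Sigma$. Thus $HZ$ contains the push $t_ct_{c'}^{-1}$ along one non-separating simple loop. Conjugating by $\M(\Sigma)$, we get the pushes along all such loops, and these loops generate $\pi_1(\Sigma'',*)$. By (M3), $HZ=\M(\Sigma')$. In particular $H$ is normal, and both claims follow.

(ii) Any two arcs joining the two boundary components of $\Sigma$ differ by a homeomorphism. So $c$ is the last curve of a chain $c_1,\dots,c_{2h+2}$ with neighborhood $\Sigma'$, whose other curves lie in $\Sigma$. Now apply (M2).
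\end{proof}

\section{Proofs of corollaries}\label{cors}

Here we take Theorem~\ref{main} for granted.

\begin{proof}[Proof of Corollary~\ref{degree}]
By Lemma~\ref{obstruction}, $\delta(\Gamma)\geq b+c(\Gamma)$. Degree one is impossible, and Theorem~\ref{main}(b) decides whether degree two is possible. By (S1) there is a simple covering of degree $\max\{3,b+c(\Gamma)\}$ in which every isolated component has degree at least two. It represents all of $\Gamma$ by Theorem~\ref{main}(a).

Now let $\Gamma$ consist of all the homologically non-trivial curves. If $g\geq1$ and $b\geq2$, then $c(\Gamma)=b$. Otherwise $c(\Gamma)=0$, and we only have to examine double coverings, which require $b\leq2$. That of the annulus represents the core. That of the one-holed torus represents two curves whose twists generate $\M(F)$, hence it represents all the non-separating curves.

Finally, let $p$ be a double covering with $b=1$ and $g\geq2$. Join the $2g+1$ branching points to $\Bd B^2$ by disjoint arcs. Their preimages generate $H_1(F,\Bd F;\Z_2)$. The curve over an arc $\alpha$ has odd intersection exactly with the two preimages corresponding to the ends of $\alpha$. So the represented curves realize at most $\binom{2g+1}{2}$ classes mod $2$, while the non-separating curves realize $2^{2g}-1$ classes, which is more.
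\end{proof}

\begin{proof}[Proof of Corollary~\ref{four}]
The first claim follows from Theorem~\ref{main}(c) and (M1). The covering with two branching points, whose monodromies are the same $(2g+1)$-cycle, has connected boundary and genus $g$. Stabilizing it twice gives the required covering.

A covering which represents a curve has two simple branching points by Lemma~\ref{criterion}. If it has at most one other branching point, then $\chi(F)\geq d-2-(d-1)=-1$, so $g\leq1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{lefschetz}]
Given a simple covering $p$ which represents all the vanishing cycles, the construction of \cite[Proposition 2]{LP}, as used in \cite[Section 2]{Z}, yields a covering $q$ which restricts to $p$ on a regular fiber. So degree $\delta(\Gamma)$ is attained.

Conversely, given $q$, the monodromy of $f$ is the lifting of the braid monodromy of the branching surface through the restriction of $q$ to a regular fiber \cite[Section 6]{APZ}. The braid monodromy sends meridians to half-twists or their inverses. Thus this restriction represents all of $\Gamma$.
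\end{proof}

\section{Bands and moves}\label{moves}

Our moves are motions of simple branching points, that is, geometric forms of Hurwitz moves. For simple coverings, a description of Hurwitz moves by arc slides is given in \cite{LV}.

\paragraph{Bands.}
Let $q:E\to B^2$ be a branched covering. Give $\Bd B^2$ length one and lift the metric, so that the length of a component of $\Bd E$ is its degree. A \emph{band} is a pair $X$ of distinct points of $\Bd E$ with the same image, called its \emph{feet}. Take a short arc entering $B^2$ at this image, slit $E$ along its liftings at the two feet, and reglue crosswise. We get a covering
\[
q[X]:E[X]\to B^2
\]
with one more simple branching point. The surface $E[X]$ is $E$ with a $1$-handle attached at the feet. Its boundary is obtained by cutting $\Bd E$ at the feet and rejoining crosswise.

We define $q[\X]$ in the same way for a set $\X$ of bands over distinct points. A stabilization of $q$ \emph{at} $z\in\Bd E$ is the covering $(q\sqcup\id_{B^2})[X]$, where $X$ joins $z$ to the trivial sheet.

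A represented curve is still represented after adding bands, or a disjoint covering with disjoint branching set. Indeed, the arc of Lemma~\ref{criterion} can be kept away from short slits and from finitely many points.

\paragraph{Equivalence.}
The surfaces that we compare always come with an identification, defined up to isotopy. It is obtained by absorbing discs attached along boundary arcs, and by sliding feet of bands along specified paths in the boundary. Here isotopies may rotate the boundary. We write $p\sim p'$ if $p'h=kp$, where $h$ is a homeomorphism isotopic to the identification and $k$ is a homeomorphism of $B^2$.

Let $G(p)<\M(F)$ consist of the classes which are isotopic, in this same sense, to a homeomorphism covering a homeomorphism of $B^2$. The following properties are immediate from Lemma~\ref{criterion}.
\begin{itemize}
\item If $p\sim p'$, then $G(p)=G(p')$, and $p$ and $p'$ represent the same curves.
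\item $G(p)$ contains the boundary twists and the twists about represented curves.
\item $G(p)$ preserves the set of represented curves.
\end{itemize}

\paragraph{Shifts.}
Move all the feet of $\X$ along $\Bd E$ by the same signed length, obtaining $\X'$. Then $q[\X]\sim q[\X']$, as one sees by lifting to $E$ a rotation of a collar of $\Bd B^2$. We call this move a \emph{shift}.

In particular, up to $\sim$, a stabilization depends only on the boundary component $K$ along which it is made. We denote it by $S_Kp$, or by $Sp$ if the boundary is connected. Stabilizations commute and respect $\sim$, and $G(p)\subset G(S_Kp)$.

\paragraph{Switches.}
A \emph{lifted arc} is a lifting $a$ of an oriented proper embedded arc $\bar a\subset B^2-B_q$. Let $a,a'$ be two liftings of $\bar a$, and let $q'$ be obtained from $q$ by cutting along them and regluing crosswise. Let $X$ be the band at their initial points, and let $X'$ be the band for $q'$ at their terminal points. Then
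\[
q[X]\sim q'[X'].
\]
To see this, lengthen the slits of $X$ along $a$ and $a'$ until they almost reach the terminal points. Regluing crosswise along these long slits is the same as regluing along the whole arcs, and then again along the short remaining parts. We call this move a \emph{switch}. It only moves a branching point along $\bar a$, so it can be performed in the presence of other bands.

\paragraph{Cuts.}
Let $a$ be a lifted arc for $p:F\to B^2$, and let $L$ and $R$ be the halves of $B^2$ to the left and to the right of $\bar a$. Cutting $F$ along $a$ gives a surface $F_a$ with two copies of $a$. These are the \emph{left bank}, adjacent to $p^{-1}(L)$, and the \emph{right bank}. Glue a copy of $R$ to the left bank and a copy of $L$ to the right bank. This gives a covering $p_a:F_a\to B^2$ of degree $d+1$.

Stabilize $p$ at the initial point of $a$, and switch along $a$ and the copy of $\bar a$ in the trivial sheet. The result is $p_a[X_a]$, where the band $X_a$ joins the two banks and restores $F$. Iterating, we get the following.

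\begin{lemma}\label{cut}
Let $J$ be a set of disjoint lifted arcs. The covering obtained by stabilizing $p$ at the initial point of each of them is $\sim p_J[\X_J]$. Here $p_J$ is a covering of degree $d+\#J$ whose total space $F_J$ is $F$ cut along $J$, and the bands $\X_J$ restore $F$.\qed
\end{lemma}

We always perturb the arcs of $J$ so that their end points have distinct images. Each cut can then be undone separately, by the inverse switch, which gives back a trivial sheet.

\paragraph{Turns.}
A shift moves the feet on all boundary components together. A spare trivial sheet allows us to move those on one component only. For a component $C$ of $\Bd E$ and $m\in\Z$, let $\X+mC$ be obtained from $\X$ by sliding the feet on $C$ by length $m$.

\begin{lemma}\label{turn}
Let $\X$ be a set of bands for $q:E\to B^2$, and let $C$ be a component of $\Bd E$.
\begin{enumerate}
\item[\rm(i)] If $q$ is a stabilization along $C$ of some covering, then $q[\X]\sim q[\X+C]$.
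\item[\rm(ii)] If $C$ shares an arc with a component $K$ of $\Bd E[\X]$, then $t_C\in G(S_K(q[\X]))$.
\item[\rm(iii)] Let $X$ be a band with feet on different components of $\Bd E$, which merge into $K$. Let $X'$ be a band obtained by sliding the two feet along arbitrary paths in $\Bd E$. Then $S_K(q[X])\sim S_K(q[X'])$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $q$ be the stabilization of $q_0:E_0\to B^2$ along a component $C_0$ of length $m$, so that $C$ has length $m+1$. Choose a collar of $\Bd B^2$ which contains the slit of the stabilization. Rotate it by $m$ full turns, by an isotopy supported in a slightly larger collar missing $B_{q_0}$, and lift this isotopy to $E_0\sqcup B^2$.

The final homeomorphism is the identity near $C_0$ and near the boundary of the trivial sheet, slits included. So it induces a homeomorphism $h_1$ of $E$. Up to isotopy relative to the boundary, $h_1$ is supported in a collar of $\Bd E$. It turns $C$ once, that is by length $m+1$, and it turns every other boundary component by length $m$.

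Now rotate by $m$ full turns using a collar so thin that it misses $B_q$, and lift directly to $E$. The resulting $h_2$ turns every boundary component by length $m$. So $h_2^{-1}h_1$ turns $C$ by length one and does not turn the other components. It covers a homeomorphism which is the identity near $\Bd B^2$. Hence it carries short slits at $\X$ to short slits at $\X+C$, which proves (i).

(ii) Stabilize at a point of the common arc, and apply (i) until the feet on $C$ have gone around once. We are back at the same covering, and the identification is $t_C^{\pm1}$.

(iii) After a shift, we may assume that only one foot moves, necessarily by an integer length. Stabilize on the component which carries this foot. Its path becomes a path in the stabilized component, again of integer length, and (i) applies.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We begin with the lower bounds. Then we treat simple coverings, connected boundaries, non-separating curves, and finally the general case.

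\paragraph{Lower bounds.}
By Lemma~\ref{obstruction}, each boundary component of degree one isolated by $\gamma$ requires a stabilization. By Lemma~\ref{criterion}, a covering without simple branching points requires two.

For (d), let $b\geq2$ and let $d\geq2b$ be even. Start from the covering $z\mapsto z^d$. On its boundary choose $b-1$ disjoint intervals in general position, of lengths $d/2,1,\dots,1$, and join the ends of each by a band. Then add $g$ tubes. We get a covering $p:F\to B^2$ with a point of local degree $d$ and a boundary component of degree $d/2$. Let $\gamma$ be parallel to this component, so that $[\gamma]\neq0$.

Suppose that $\gamma$ is represented after $s$ stabilizations. Removing the tube gives a covering of $F^\gamma$, whose two components have degree at most $d/2+s$. One of them contains the point of local degree $d$. Hence $s\geq d/2$.

\paragraph{Case 1: simple coverings.}
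Let $p$ be simple with $d\geq3$, and suppose that $\gamma$ isolates no component of degree one. Since $[\gamma]\neq0$, every component of $F^\gamma$ has non-empty boundary. If the total degree of this boundary is one, the component is a disc. By (S1), there is a simple covering $F^\gamma\to B^2$ which agrees with $p$ on $\Bd F$.

Add a tube, joining the two components if there are two. We obtain a simple covering $p':F\to B^2$ which represents $\gamma$ and agrees with $p$ on $\Bd F$. By (S2), $p$ represents $h^{-1}(\gamma)$ for some $h\in\M(F)$. By (S3), $h\in G(p)$, so $p$ represents $\gamma$.

A curve can isolate two components only if $b=2$, and then both have degree one only if $d=2$. Stabilizing along the isolated components of degree one, and at least once if $d=2$, we therefore obtain (a) and the upper bounds $1$ and $2$ in (b).

It remains to see that a double covering represents $\gamma$ exactly when its involution reverses $\gamma$. Necessity follows from Lemma~\ref{criterion}. Sufficiency is clear for the annulus. Otherwise, choose an invariant hyperbolic metric with geodesic boundary, and make $\gamma$ geodesic. The involution acts on $\gamma$ as a reflection. So $\gamma$ lies in $\Int F$ and is the preimage of an arc between two branching points. This completes (b).

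\medskip
From now on $p$ is arbitrary. Since $F$ is not a disc, there are at least two branching points. Cut $B^2$ by disjoint proper arcs into pieces of two kinds: discs bounded by one arc and containing one branching point, and discs bounded by three arcs and containing none. Let $A$ be the set of all liftings of these arcs. It cuts $F$ into discs, and
\begin{equation}\label{regions}
\parbox{0.85\textwidth}{if one of these discs has more than three sides in $A$, then all those sides are liftings of the same arc.}
\end{equation}

\paragraph{Case 2: connected boundary.}
Let $b=1$, so that $g\geq1$, and put $G=G(S^2p)$. We show that $S^2p$ represents some non-separating curve and that $G=\M(F)$. Since $\M(F)$ is transitive on non-separating curves, this proves (c) for $b=1$.

Two disjoint arcs are \emph{linked} if their end points alternate on $\Bd F$. Collapse $\Bd F$ to a point $*$, obtaining a closed surface $\bar F$. The arcs of $A$ become loops which generate $\pi_1(\bar F,*)$. Two of them are linked exactly when their intersection number is odd. In particular, $A$ contains a linked pair.

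\begin{lemma}\label{euclid}
The covering $S^2p$ represents some non-separating curve.
\end{lemma}

\begin{proof}
Cutting along a linked pair gives $S^2p\sim q[X_1,X_2]$, where $q:E\to B^2$ has connected boundary. The feet of $X_i=\{x_i,y_i\}$ appear in the cyclic order $x_1,x_2,y_1,y_2$. The lengths $u$ of $[x_1,y_1]$ and $v$ of $[x_2,y_2]$ are positive integers.

Suppose that $u<v$. Regard $X_2$ as a band for $q[X_1]$, and shift it backwards by slightly more than the length of $[x_1,x_2]$. The foot $x_2$ runs over the band $X_1$ and stops just before $y_1$, while $y_2$ does not reach $y_1$. So the cyclic order is unchanged, and $(u,v)$ is replaced by $(u,v-u)$. Symmetrically, if $u>v$, a forward shift of $X_1$ replaces $(u,v)$ by $(u-v,v)$.

Eventually $u=v$. Shift $X_2$ until $x_2$ is just after $x_1$, so that $y_2$ is just after $y_1$. Over a small half-disc, the two bands now join the same two sheets. The preimage of a short arc between their branching points therefore contains a closed curve. This curve runs once over each band, so it is homologically non-trivial. As $b=1$, it is non-separating.
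\end{proof}

Three liftings of the same oriented arc form an \emph{alternating triple} if they are pairwise linked and their six end points are alternately initial and terminal along $\Bd F$.

\begin{lemma}\label{twists}
The group $G$ contains the twists about:
\begin{enumerate}
\item[\rm(i)] both boundary components of $F_a$, for every $a\in A$;
\item[\rm(ii)] all three boundary components of $F_J$, for every unlinked pair $J\subset A$;
\item[\rm(iii)] a boundary component of $F_J$, for every alternating triple $J\subset A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $S^2p\sim S(p_a[X_a])$, and Lemma~\ref{turn}(ii) applies.

(ii) Let $J=\{a_1,a_2\}$ and $\X_J=\{X_1,X_2\}$. Name the boundary components of $F_J$ so that $C_i$ carries one foot of $X_i$ for $i=1,2$, and $C_3$ carries the other two feet. By (i), only $t_{C_3}$ is in question. Put
\[
P(m_1,m_2,m_3)=p_J[\X_J+m_1C_1+m_2C_2+m_3C_3],
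\]
so that $P(0,0,0)\sim S^2p$. In $P(0,m,0)$ the cut along $a_1$ can be undone. Hence Lemma~\ref{turn}(iii) gives
\[
P(0,m,0)\sim S(p_{a_2}[X_2+mC_2])\sim S(p_{a_2}[X_2])\sim P(0,0,0).
\]
In the same way $P(m,0,0)\sim P(0,0,0)$. Let $e$ be the length of $C_3$. Using these equivalences, and then a shift by $e$, we get
\[
P(0,e,0)\sim P(-e,0,0)\sim P(0,e,e).
\]
The first and last coverings coincide, and the identification between them slides the feet on $C_3$ once around. Thus $t_{C_3}\in G(P(0,e,0))=G$.

(iii) Let the arc $a_i$ run from $u_i$ to $v_i$ and have left and right banks $\ell_i$ and $r_i$, with indices mod $3$. We can number the arcs so that the positively oriented intervals $I_i=[v_i,u_{i+1}]$ of $\Bd F$ contain no other end points. Then
\[
C=\ell_1\cup I_1\cup\ell_2\cup I_2\cup\ell_3\cup I_3
\]
is a boundary component of $F_J$. Think of $F$ as $F_J$ with three $1$-handles, the $i$-th leading from $r_i$ to $\ell_i\subset C$.

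Let $p'$ be the covering obtained by gluing $r_i$ to $\ell_{i+1}$ instead. Identify its total space with $F$ by sliding the $i$-th handle along $I_i$. We claim that $S^2p\sim S^2p'$. The claim then applies to $p'$ as well. After three steps we are back at $p$, with all three handles slid once around $C$, so $t_C\in G$.

To prove the claim, we move the handles one at a time. Let $L$ and $R$ be the two halves of $B^2$. For $j=1,2,3$, define a covering $q_j$ by gluing
\[
R\text{ to }\ell_1,\qquad r_i\text{ to }\ell_{i+1}\ \ (i<j),\qquad L\text{ to }r_j,\qquad r_i\text{ to }\ell_i\ \ (i>j).
\]
Let $X_j$ join the terminal point of $r_j$ to the terminal point of $\ell_j$. Let $X'_j$ join the initial point of $r_j$ to the initial point of $\ell_{j+1}$. The total space of $q_j[X_j]$ is $F_J$ with three handles attached to $C$ in the original cyclic order. So its boundary is connected, and the feet of $X_j$ lie on different boundary components of $q_j$.

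Slide one foot along the free boundary arc of the copy of $L$, and the other along $I_j$. By Lemma~\ref{turn}(iii),
\[
S(q_j[X_j])\sim S(q_j[X'_j]).
\]
Moreover, $Sp\sim q_1[X_1]$ by Lemma~\ref{cut}. Switching along $r_j$ and $\ell_{j+1}$ gives
\[
q_1[X'_1]\sim q_2[X_2],\qquad q_2[X'_2]\sim q_3[X_3],\qquad q_3[X'_3]\sim Sp'.
\]
In the last switch, the copies of $L$ and $R$ join into a trivial sheet. During each switch, $r_j$ is glued to a growing initial part of $\ell_{j+1}$, and the previous occupant keeps the remaining part. So the composite identification slides the $i$-th handle from $\ell_i$ along $I_i$ to $\ell_{i+1}$, as required.
\end{proof}

By Lemma~\ref{twists}(i), $G$ contains the pushes along all the loops of $A$. It also contains the boundary twist. By (M3), it contains the kernel of $\M(F)\to\M(\bar F)$. So it is enough to prove that its image $\bar G$ is $\M(\bar F)$.

For $J\subset A$, let $N(J)\subset\bar F$ be a regular neighborhood of the loops in $J$. It is a disc with one band for each loop, and its boundary curves are those of $F_J$. In the rest of Case 2, homology has coefficients in $\Z_2$.

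\begin{lemma}\label{seed}
If $g\geq2$, there is a set $J\subset A$ of three homologically independent loops, two of which are linked, such that $\bar G$ contains the twist about a boundary component of $N(J)$.
\end{lemma}

\begin{proof}
Suppose first that $A$ contains two independent unlinked loops $a_1,a_2$. Choose $a_3\in A$ linked with $a_1$. It is independent of $a_1$ and $a_2$, since these have even intersection with $a_1$. The band of $a_3$ misses one of the three boundary components of $N(\{a_1,a_2\})$, and Lemma~\ref{twists}(ii) applies.

Suppose now that any two independent loops of $A$ are linked. By Lemma~\ref{twists}(iii), it suffices to find an independent alternating triple. Call a loop \emph{essential} if it does not bound a disc in $\bar F$.

An essential loop of $A$ cannot separate. Otherwise, as $A$ cuts $\bar F$ into discs, each side would contain a homologically non-trivial loop of $A$, and these two loops would be independent and unlinked.

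Next, two unlinked essential loops $a,a'$ are parallel. Indeed, they are homologous, so the third boundary curve of $N(\{a,a'\})$ bounds a complementary subsurface $Y$. The loops of $A$ passing through $Y$ are unlinked with $a$, so their classes are $0$ or $[a]$. Together with $a$ and $a'$ they span the image of $H_1(Y)$. Thus $Y$ is a disc.

So the essential loops fall into $m$ parallelism classes, which are pairwise linked. Choose one loop from each class. These loops still cut $\bar F$ into discs, and their ends appear around $*$ in the order $1,\dots,m,1,\dots,m$. The complement is one $2m$-gon if $m$ is even and two $m$-gons if $m$ is odd, and each polygon has a side in every class. Hence $m=2g$ or $m=2g+1$, and in particular $m\geq4$. The only possible homological relation is the sum of all the classes, so any three classes are independent.

The other loops of $A$ only cut monogons and bigons off these polygons. So some disc of $\bar F-A$ has a side in every class. By \eqref{regions}, one oriented arc $\bar a\subset B^2$ has a lifting in every class.

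The end points of the liftings of $\bar a$ are alternately initial and terminal along $\Bd F$. This remains true when we discard the inessential liftings, since an innermost one has adjacent end points. The remaining end points form $2m$ non-empty consecutive blocks, two opposite blocks for each class.

If some block consists of a single point, take this point and its two neighbors. Otherwise every block contains points of both types, and we take a terminal, an initial and a terminal point from three consecutive blocks. In both cases, the liftings through the three chosen points belong to distinct classes and form an alternating triple.
\end{proof}

We can now finish Case 2. Call $J\subset A$ \emph{full} if $\bar G$ contains the image of $\M(N(J))$. A linked pair is full, by Lemma~\ref{twists}(i) and (M2). This settles the case $g=1$.

For $g\geq2$, extend the triple of Lemma~\ref{seed} to a basis $A_0\subset A$ of $H_1(\bar F)$. The intersection form of $N(A_0)$ is non-degenerate, so $N(A_0)$ has connected boundary and its complement is a disc. Therefore it suffices to show that $A_0$ is full. We start from a linked pair in the triple and add two loops at a time.

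Suppose that $J\subsetneq A_0$ is full, and that $N(J)$ has connected boundary and genus $h\geq1$. Pick $a\in A_0-J$, choosing the third loop of the triple when $h=1$. Put $J'=J\cup\{a\}$.

If $a$ is linked with some loop of $J$, let $c=a$. Otherwise take a linked pair $a',a''\in J$, and let $c$ be the boundary curve of $N(\{a,a'\})$ which runs along both loops; it has odd intersection with $a''$. In both cases $c$ is non-separating in $N(J')$ and runs once over the new band, and $t_c\in\bar G$ by Lemma~\ref{twists}. By Lemma~\ref{handles}(i), $J'$ is full. Here we use (M1) if $h\geq2$, and the boundary twist given by Lemma~\ref{seed} if $h=1$.

Since $\Bd N(A_0)$ is connected, the band of some $a^*\in A_0-J'$ joins the two boundary components of $N(J')$. By Lemmas~\ref{handles}(ii) and~\ref{twists}(i), $J'\cup\{a^*\}$ is full. Its neighborhood has connected boundary and genus $h+1$. By induction $A_0$ is full, and so $G=\M(F)$.

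\paragraph{Case 3: non-separating curves.}
Let $g\geq1$ and let $b$ be arbitrary. Collapse each boundary component to a vertex, obtaining a closed surface $\bar F$. A curve is non-separating in $F$ exactly when it is so in $\bar F$.

A \emph{frame rooted at $K_0$} is a set $J$ of $b$ disjoint lifted arcs which form a connected graph on all the vertices, whose unique cycle passes through $K_0$ and does not separate $\bar F$. A frame exists for some $K_0$: take a spanning tree of the graph $A$ and add a suitable edge.

Let $\hat p$ be obtained by stabilizing $p$ twice along $K_0$ and once along every other boundary component. We prove by induction on $b$ that $\hat p$ represents all the non-separating curves. Case 2 is the base of the induction, so let $b\geq2$.

Let $e\in J$ be an edge which is not a loop. Cut along it, using the stabilization at an end different from $K_0$. Then $J-\{e\}$ is a frame for $p_e$, and the remaining stabilizations can be made on $p_e$. This gives $\hat p\sim\widehat{p_e}[X_e]$. By induction,
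\begin{equation}\label{induction}
\hat p\text{ represents all the non-separating curves in }F_e.
\end{equation}
We claim that, for some such $e$, there is a non-separating curve $c$ which meets $e$ once and satisfies $t_c\in G(\hat p)$.

If the graph $J$ is a cycle, take distinct edges $e$ and $e'$. Since the cycle does not separate, there is a curve $c$ which meets it only once, at a point of $e$. Then \eqref{induction}, applied to $e'$, gives $t_c\in G(\hat p)$.

Otherwise $J$ has a vertex $K\neq K_0$ of valence one. Let $e$ be its edge. Orient the other edges around the cycle and towards it, so that each vertex except $K$ is the initial point of exactly one of them. By Lemma~\ref{cut},
\[
\hat p\sim S_KS_{K_0}\big(p_{J-\{e\}}[\X_{J-\{e\}}]\big).
\]
Besides $K$, the surface $F_{J-\{e\}}$ has two boundary components. Both are parallel in $\bar F$ to the cycle, and both contain an arc of $K_0$. One of them contains an end of $e$, and we let $c$ be parallel to it. Then $t_c\in G(\hat p)$ by Lemma~\ref{turn}(ii). The claim is proved.

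By \eqref{induction} and Lemma~\ref{handles}(i), $G(\hat p)$ contains all the non-separating twists. It also contains the boundary twists, so it equals $\M(F)$ by (M1). Since $\hat p$ represents one non-separating curve, it represents them all. This proves (c).

\paragraph{General case.}
It remains to prove the upper bound in (d). Put $r=2g+b-1$ and $D=d+r\geq3$. The graph dual to $A$ is a spine of $F$. The $r$ arcs dual to the edges outside a spanning tree cut $F$ into a disc. By Lemma~\ref{cut}, after $r$ stabilizations $p$ is equivalent to $P[\X]$, where $P$ is a covering of degree $D$ whose total space is a disc.

Stabilize $D$ more times, first at a boundary point of $P$, and then always on the sheets just added. The new sheets form a simple covering $Q:B^2\to B^2$ of degree $D$, joined to $P$ by one band $Y$. The boundary of $(P\sqcup Q)[Y]$ consists of two intervals of length $D$, coming from $P$ and from $Q$. All the feet of $\X$ lie in the first. A shift by $D$ carries them into the second, so
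\[
(P\sqcup Q)[Y][\X]\sim(P\sqcup Q[\X'])[Y].
\]
The total space of $P$ is now a disc attached along a boundary arc. Hence $Q[\X']$ is a simple covering of degree $D\geq3$ with total space $F$. By (a), it represents $\gamma$ after at most one stabilization, and attaching $P$ does not affect this. We have used at most
\[
r+D+1=d+4g+2b-1
\]
stabilizations. The proof of Theorem~\ref{main} is complete.\qed

\section{Final remarks and open questions}\label{final}

\begin{remark}
Zuddas \cite[Section 5]{Z} shows by an example that stabilizations can be necessary. In it, $F$ is a torus with boundary components of degrees two and one, and $\gamma$ is parallel to the first. This curve isolates the second. By Theorem~\ref{main}(a), the example displays the only obstruction for simple coverings of degree at least three.
\end{remark}

\begin{remark}
For such coverings, Theorem~\ref{main}(a) also gives the exact number of stabilizations needed to represent a whole family $\Gamma$ of homologically non-trivial curves. It is the number of boundary components of degree one isolated by members of $\Gamma$.
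\end{remark}

\begin{remark}
In Case 2, the graph dual to $A$ has a single face, and Lemma~\ref{twists}(iii) reglues its edges without changing the valences. Surgeries of a similar kind on one-face graphs, and the mapping classes they produce, are studied by Sane \cite{S} and by Salter and Sane \cite{SS}. Here the regluings must in addition be realized by motions of two simple branching points.
\end{remark}

The bound $b+1$ in Theorem~\ref{main}(c) is optimal for $b=1$. We do not know whether it is optimal for $b\geq2$.

\begin{question}
Is $s(p,\gamma)\leq2$ for every branched covering $p$ and every non-separating curve $\gamma$?
\end{question}

For a fixed surface with $b\geq2$, Theorem~\ref{main}(d) places the largest finite value of $s(p,\gamma)$ in even degree $d\geq 2b$ between $d/2$ and $d+O(1)$.

\begin{question}
Is this value $d/2+O(1)$?
\end{question}

\end{document}
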